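# Reachability and liveness in L/U parametric timed automata over polyhedral domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a lower-bound/upper-bound parametric timed automaton (L/U-PTA), each parameter bounds clocks from one side only, so valuations are ordered by the behaviors they permit. We determine, for every convex polyhedral parameter domain, whether one can decide that some valuation yields a reachable target, an infinite run, a deadlock, or an unavoidable target.

The first two problems are PSPACE-complete if the closure of the domain is directed, and undecidable otherwise. This proves a conjecture of André, Lime and Roux on open bounded domains. The last two problems are decidable if the domain is totally ordered, and undecidable otherwise. In particular, they are decidable with one parameter and undecidable with two, even if both are upper bounds or both are lower bounds. In contrast, when all parameters are integer-valued and of the same type, the solution sets of all these problems are effectively Presburger-definable.

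## 1. Introduction

Timed automata (TAs) [AD94] describe real-time systems by a finite control and clocks that are compared with constants. Parametric timed automata (PTAs) [AHV93] leave some of these constants unknown. Most questions about PTAs are undecidable [And19], and the main source of positive results is the class of L/U-PTAs [HRSV02], in which no parameter serves both as a lower and as an upper bound. Its subclasses of U-PTAs and L-PTAs [BLT09] have only upper-bound and only lower-bound parameters, respectively.

**Problems of interest.** We ask whether some parameter valuation in a given domain yields:

- a run reaching a given set of locations (EF);
- an infinite run (EC);
- a deadlock (ED);
- a maximal run staying in a given set of locations (EG);
- an automaton all of whose maximal runs reach a given set of locations (AF).

### 1.1. Related work

**L/U-PTAs.** EF-emptiness is decidable [HRSV02]. For integer-valued parameters, Bozzelli and La Torre [BLT09] proved that Büchi emptiness is PSPACE-complete. It remains so under linear constraints that do not relate lower-bound to upper-bound parameters, and it is undecidable under general linear constraints. AF-emptiness is undecidable [JLR15].

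The closest work is that of André, Lime and Roux [ALR22], on rational-valued parameters. They proved EC-emptiness decidable for the unrestricted domain and for closed bounded boxes, and conjectured that it is decidable for open bounded boxes [ALR22, Section 5.2]. They proved ED- and AF-emptiness undecidable with one parameter of each type. They proved EG-emptiness decidable for closed bounded boxes, but undecidable for open bounded boxes with four parameters and for the unrestricted domain with three. All these reductions force a lower-bound parameter to equal an upper-bound one.

**U-PTAs and L-PTAs.** Nested TCTL is undecidable for U-PTAs [ALR18]. The problems ED, EG and AF for these two classes, as well as EF-synthesis over the rationals, are left open in [ALR22, Sections 6 and 7]; see also [ALR19].

**Robustness.** Open domains lead to infinitesimal perturbations of guards, a subject studied in [Pur00, BMS11, SBMR13]. Here only some of the inequalities are perturbed, and Zeno runs count.

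### 1.2. Contribution

We order valuations by declaring larger upper bounds and smaller lower bounds to be greater. A *domain* is a nonempty convex rational polyhedron of valuations, which need not be closed or bounded.

**Theorem 1.1.** *Fix a domain $D$ and consider L/U-PTAs over $D$.*

1. *EF-, EC- and Büchi-emptiness are PSPACE-complete if the closure of $D$ is directed, and undecidable otherwise.*
2. *ED- and AF-emptiness are decidable if $D$ is a chain, and undecidable otherwise.*
3. *If $D$ is a bounded box, EG-emptiness is decidable if and only if $D$ is a chain or has a greatest element.*

The closure of any box is directed, so item 1 contains the conjecture of [ALR22]. Item 2 settles ED and AF for U-PTAs and L-PTAs, with the exact number of parameters at which undecidability begins. Item 3 lowers the four parameters of [ALR22] to two, which is optimal. For U-PTAs and L-PTAs, the negative results depend on the parameters being rational.

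**Theorem 1.2.** *For a U-PTA or an L-PTA, the sets of integer valuations satisfying EF, EC, ED, EG and AF are effectively Presburger-definable.*

### 1.3. Outline

Section 2 gives the definitions. Section 3 treats cycle existence, Section 4 the undecidable cases, and Section 5 chains and integer valuations. Sections 6 and 7 summarize the results and state what remains open.

## 2. Preliminaries

### 2.1. Parametric timed automata

Let $X$ be a finite set of clocks and $p_1,\dots,p_M$ be parameters. An *atom* is an inequality $x\bowtie\sum_j\beta_jp_j+d$, where $x\in X$, ${\bowtie}\in\{<,\le,\ge,>\}$, $\beta_j\in\mathbb N$ and $d\in\mathbb Z$. Numbers are written in binary, and $\lhd$ stands for $<$ or $\le$. Our negative results use only atoms $x\bowtie d$ and $x\bowtie p_j+d$.

A PTA $\mathcal A$ has a finite set $L$ of locations, an initial location, and finitely many edges. Each edge carries a guard (a conjunction of atoms) and a set of clocks to reset. A valuation $v\in\mathbb Q_+^M$ turns $\mathcal A$ into a TA $v(\mathcal A)$.

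We use the semantics of [ALR22]. A *run* starts in the initial location with all clocks at $0$, and is a sequence of steps, each made of a delay followed by an edge. Zeno runs are allowed. A finite run is *deadlocked* if no step extends it. A run is *maximal* if it is infinite or deadlocked. This convention matters: if a run could also end by waiting until all guards expire, deadlocks in the absence of invariants would reduce to reachability (compare [ALR18]).

Location invariants, assumed true in the initial state, can be moved into guards without changing the runs. To each guard, add the invariant of the source and the invariant of the target. In the latter, replace reset clocks by a fictitious clock $x_0$ that is always $0$. We therefore omit invariants and allow atoms on $x_0$.

### 2.2. L/U-PTAs and their domains

In an L/U-PTA, *upper-bound* parameters occur only in atoms with $<$ or $\le$, and *lower-bound* parameters only in atoms with $>$ or $\ge$. Put $q_j=p_j$ in the first case and $q_j=-p_j$ in the second. Write $v\preceq v'$ if $q_j(v)\le q_j(v')$ for all $j$. Then every run of $v(\mathcal A)$ is a run of $v'(\mathcal A)$ (*monotonicity*).

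A *domain* consists of a type for each parameter and a nonempty set $D\subseteq\mathbb Q_+^M$ defined by finitely many strict or non-strict linear inequalities with integer coefficients. Its closure $\overline D$ is obtained by making all inequalities non-strict. A *box* is a product of intervals. A set is *directed* if any two of its elements have an upper bound in it, and is a *chain* if any two are comparable.

### 2.3. Decision problems

Let $T\subseteq L$. A TA satisfies:

- $\mathrm{EF}(T)$ if some run visits $T$, and $\text{Büchi}(T)$ if some run visits $T$ infinitely often;
- $\mathrm{EC}(T)$, resp. $\mathrm{ED}(T)$, if some infinite, resp. deadlocked, run stays in $T$;
- $\mathrm{EG}(T)$ if it satisfies $\mathrm{EC}(T)$ or $\mathrm{ED}(T)$;
- $\mathrm{AF}(T)$ if it does not satisfy $\mathrm{EG}(L\setminus T)$.

Plain EC and ED refer to $T=L$. The *emptiness problem over $D$* asks, given $\mathcal A$ and $T$, whether no $v\in D$ makes $v(\mathcal A)$ satisfy the property.

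We use the following known facts, together with the undecidability of halting for deterministic two-counter machines [Min67].

**(F1)** A TA with rational constants has a computable finite time-abstract bisimulation, the region graph [AD94]. Hence all the properties above are decidable for TAs, and arbitrarily long runs in $T$ imply an infinite one. For TAs, EF, EC and Büchi are PSPACE-complete.

**(F2)** The reachable states of a TA are effectively definable in *mixed linear arithmetic*, the first-order theory of $(\mathbb R,\mathbb Z,0,1,+,\le)$ [CJ99, FQSW20]. This theory has effective quantifier elimination when the floor function is added [Wei99]. In particular it is decidable, nonempty definable sets contain rational points, and definable subsets of $\mathbb N^M$ are effectively Presburger-definable.

**(F3)** Formulas of monadic second-order logic (MSO) over finite words translate effectively into finite automata [Büc60]. For a nondeterministic finite automaton with costs in $\mathbb N$ on its transitions, one can decide whether the least cost of an accepting run is bounded over all accepted words [Has82].

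**(F4)** Represent a finite system of constraints $t_j-t_i\lhd c$ by arcs $i\to j$ of weight $c$. The system is feasible if and only if every simple cycle has nonnegative weight, and positive weight when it contains a strict arc. A feasible non-strict system with integer weights has an integer solution.

### 2.4. Cutting and pasting runs

We need a variant of the region construction. Consider a TA with integer constants of absolute value at most $C$, and add a clock $z$ that every edge resets. Fix a run firing edges $e_1,e_2,\dots$ at dates $t_1\le t_2\le\cdots$, preceded by a dummy edge $e_0$ that resets all clocks at $t_0=0$. Let $\tau_i(x)$ be the date of the last reset of $x$ before step $i$, with $\tau_0(x)=0$ and $\tau_i(x_0)=t_i$.

Fix a finite set $\Gamma\subset[0,1]$ of *constants* containing $\bot=0$ and $\top=1$. Let $N=X\cup\{x_0\}\cup\Gamma$. Define $\varphi_i:N\to[0,1]$ as the fractional part of $\tau_i$ on clocks and as the identity on $\Gamma$. The value of $x$ at step $i$ is
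$$\lfloor t_i\rfloor-\lfloor\tau_i(x)\rfloor+\varphi_i(x_0)-\varphi_i(x).\tag{1}$$

The *letter* $\lambda_i$ consists of the edge $e_i$, the preorder that $\varphi_i$ induces on $N$, and the map
$$\kappa_i(x)=\min\bigl(C+2,\ \lfloor t_i\rfloor-\lfloor\tau_i(x)\rfloor\bigr).$$
We may add further finite information to letters. The *advance* of a letter is its value $\kappa(z)$, and the advance of a word is the sum over its letters. A word is *admissible* if any two consecutive letters of it are consecutive somewhere in $\lambda_0\lambda_1\cdots$.

Let $\mu=\mu_k\mu_{k+1}\cdots$ be admissible, with $\mu_k=\lambda_k$. A *realization* of $\mu$ is a sequence of maps $\psi_i:N\to[0,1]$ such that:

- $\psi_k=\varphi_k$;
- $\psi_i$ is the identity on $\Gamma$ and induces the preorder of $\mu_i$;
- for $x\in X$, $\psi_{i+1}(x)$ equals $\psi_i(x_0)$ if the edge of $\mu_i$ resets $x$, and equals $\psi_i(x)$ otherwise.

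**Lemma 2.1.** *Every such word $\mu$ has a realization. Every realization defines a run that coincides with the given one up to step $k$, and then fires the edge of $\mu_i$ at date*
$$\lfloor t_k\rfloor+\mathrm{advance}(\mu_{k+1}\cdots\mu_i)+\psi_i(x_0).$$

*Proof.* The map $\psi_i$ determines $\psi_{i+1}$ except on $x_0$. The determined values are ordered as $\mu_{i+1}$ requires, because $\mu_i\mu_{i+1}$ occurs in the given run. A value for $x_0$ can then be chosen by density.

The map $\kappa_{i+1}$ is determined by $\kappa_i$, the edge $e_i$ and the next advance. By induction, the new dates therefore have the maps $\kappa$ prescribed by $\mu$. By (1), a letter determines the truth of every atom and of $z\ge0$. So all guards hold and all delays are nonnegative. ∎

## 3. Cycle existence over directed domains

**Theorem 3.1.** *If $\overline D$ is directed, then Büchi-, EC- and EF-emptiness over $D$ are PSPACE-complete. The upper bound holds even if $D$ is part of the input.*

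Hardness comes from (F1). EC is Büchi with $T=L$, and EF reduces to Büchi by adding unguarded loops on $T$. We show that the Büchi problem can be decided by testing valuations of polynomial bit size.

### 3.1. Reduction to uniform runs

Compute $s_j=\sup_Dq_j\in\mathbb Q\cup\{\infty\}$ by linear programming. Rescale time so that the finite $s_j$ are integers. For $v\in D$, let $J(v)=\{j:q_j(v)=s_j\}$. The sets $J$ of this form can be enumerated in polynomial space. For such a $J$ and $n\ge1$, define the valuation $v_n^J$ by
$$q_j=\begin{cases}s_j&\text{if }j\in J,\\ s_j-1/n&\text{if }j\notin J\text{ and }s_j<\infty,\\ n&\text{if }s_j=\infty.\end{cases}$$

Every $v\in D$ is below $v_n^{J(v)}$ for large $n$. Conversely, fix $v\in D$ and $n$. As $\overline D$ is a directed closed polyhedron, it has a point $\bar v$ with $q_j=s_j$ whenever $s_j$ is finite, and $q_j>n$ otherwise. The rational points of the open segment from $v$ to $\bar v$ lie in $D$, and those close to $\bar v$ are above $v_n^{J(v)}$.

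It thus suffices to decide, for each $J$, whether some $v_n^J(\mathcal A)$ has an accepting run. Fix $J$.

Call an atom *unbounded* if it involves a parameter with $s_j=\infty$. Substituting $s_j$ for $q_j$ turns any other atom into $x\bowtie c$ with $c\in\mathbb Z$. Call such an atom *open* if it involves a parameter outside $J$. Let $\mathcal A_\infty$ be the TA obtained by this substitution, with the open atoms made strict and the unbounded atoms erased.

For $0<\delta\le1$, a run of $\mathcal A_\infty$ is *$\delta$-uniform* if:

- whenever it passes an open atom $x\bowtie c$, we have $|x-c|\ge\delta$;
- whenever it passes an erased unbounded atom on $x$, we have $x\le1/\delta$.

A run of $v_n^J(\mathcal A)$ is $\delta$-uniform for some $\delta$. Conversely, a $\delta$-uniform run is a run of $v_n^J(\mathcal A)$ for all $n\ge K_0/\delta$, where $K_0$ is an integer of polynomial bit size that depends only on the coefficients and constants of the atoms.

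### 3.2. Bounding the margin

**Lemma 3.2.** *If $\mathcal A_\infty$ has a $\delta$-uniform accepting run for some $\delta>0$, then it has one for $\delta=2^{-\mathrm{poly}}$, where $\mathrm{poly}$ is a fixed polynomial in the input size.*

*Proof.* Take a $\delta$-uniform accepting run and $\Gamma=\{\bot,\top\}$. Add to $\lambda_i$ the set of *marked* pairs, namely the $(a,b)\in N^2$ with $\varphi_i(b)-\varphi_i(a)\ge\delta/2$.

*Step 1: marked pairs control the margin.* Suppose a realization separates every marked pair by at least $\eta\le1$. We claim that its run passes each open atom at distance at least $\eta$.

If $\kappa(x)=C+2$, the distance exceeds $1$. Otherwise, by (1), it has the form $m+\psi(b)-\psi(a)$, where $\{a,b\}=\{x_0,x\}$ and the integer $m$ are determined by the atom and the letter. In the original run this distance is at least $\delta$, so $m\ge0$. There are three cases.

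- If $m=0$, the pair $(a,b)$ is marked.
- If $m=1$, the distance is $(\psi(\top)-\psi(a))+(\psi(b)-\psi(\bot))$, and one of $(a,\top)$ and $(\bot,b)$ is marked.
- If $m\ge2$, the distance exceeds $1$.

*Step 2: separating the marked pairs.* For an admissible word $\mu$, let $G(\mu)$ be the graph with one column of vertices $(i,a)$, $a\in N$, for each position $i$. It has an arc $(i,a)\to(i,b)$ when $a\le b$ in $\mu_i$, and this arc is marked if $(a,b)$ is. It also has unmarked arcs in both directions between $(i+1,a)$, for $a\ne x_0$, and the vertex of column $i$ whose value it inherits in a realization.

A realization $\psi$ is nondecreasing along arcs and increasing along marked arcs. Hence no closed walk contains a marked arc.

Suppose that $\mu$ starts with $\lambda_0$ and that every walk has at most $B$ marked arcs. Let $h(i,a)$ be the largest number of marked arcs on a walk ending at $(i,a)$. Then $h$ is nondecreasing along arcs and grows by at least $1$ along marked arcs. It vanishes on the $\bot$-vertices and takes its maximum $h^*$ on all $\top$-vertices. Therefore $(\psi+h)/(1+h^*)$ is a realization that separates marked pairs by at least $1/(1+B)$.

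*Step 3: finding a short loop.* By the pigeonhole principle, there are $i<j$ such that:

- $\lambda_i=\lambda_j$;
- $|\varphi_i(a)-\varphi_j(a)|<\delta/(4|N|)$ for all $a\in N$;
- the letters of $w=\lambda_i\cdots\lambda_j$ are exactly those that occur infinitely often.

*Fold* $G(w)$ by linking the two copies of each $a\in N$ in its first and last columns, in both directions. The folded graph has no cycle through a marked arc. Indeed, a simple such cycle would gain at least $\delta/2$ in $\varphi$ on that arc, and would lose less than $\delta/2$ on its at most $2|N|$ links.

The *type* of a prefix of $w$ of length at least two records:

- its last letter and the set of edges occurring in it;
- for any two vertices of its first and last columns, whether its graph has a walk between them, and whether it has one through a marked arc.

If two prefixes have the same type, deleting the factor between their ends preserves admissibility and the type of $w$. The type of $w$ determines whether the folded graph has a cycle through a marked arc, since such a cycle must use a link. There are $2^{\mathrm{poly}}$ types, so we may assume $|w|\le2^{\mathrm{poly}}$.

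*Step 4: iterating the loop.* Let $w_0$ be a shortest admissible word from $\lambda_0$ to $\lambda_i$. Let $\mu$ be $w_0$ followed by infinitely many copies of $w$ without its first letter. It is admissible, and its edges visit $T$ infinitely often.

A walk in the periodic part of $G(\mu)$ projects to a walk in the folded graph, which cannot use a marked arc twice. It thus has at most $|N|^2|w|$ marked arcs. An arbitrary walk can be made simple without losing marked arcs, and then it meets the columns of $w_0$ at most $|N||w_0|$ times. So Step 2 applies with
$$B=(|N||w_0|+1)(|N|^2|w|+1)\le2^{\mathrm{poly}}.$$
By Lemma 2.1 and Step 1, we obtain an accepting run that passes open atoms at distance at least $1/(1+B)$.

Finally, let $x$ be tested by an unbounded atom in $w$. If the dates of the original run are bounded, all letters of $w$ have advance $0$. Otherwise $x$ is reset infinitely often in that run, and hence is reset in $w$. In both cases, and also for tests in $w_0$, the tested values in the new run are at most $(C+2)(|w_0|+|w|)+1$. ∎

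*Proof of Theorem 3.1.* By Section 3.1 and Lemma 3.2, it suffices to test the TAs $v_n^J(\mathcal A)$ for one $n$ of polynomial bit size. This takes polynomial space by (F1). ∎

## 4. Undecidability results

We store numbers in periodically reset clocks, as in [HKPV98, Mil00]. From [ALR22] we take the use of escape edges, and of a deadlock that certifies a constraint on the parameters. As in [Doy07], the simulation tolerates imprecision; we obtain this by keeping a lower and an upper estimate of each counter.

### 4.1. Programs

A *program* of range $K\ge1$ has finitely many registers with values in $[-K,K]$. One of them, $\mathbf 0$, is always $0$, and the others start with arbitrary values. Its control is a finite graph. Each arc carries a test
$$r-r'\lhd d\qquad\text{or}\qquad r-r'\lhd q_j+d\qquad(d\in\mathbb Z)$$
and a set of registers that are *guessed*, that is, given arbitrary new values, after the test. Some nodes are *traps*. An execution is *stuck* if it ends in a trap at which no outgoing test holds.

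**Lemma 4.1.** *From a program one can build an L/U-PTA, with a location for each node and a location $\mathsf{esc}$, such that for every valuation:*

1. *a node is reachable if and only if its location is;*
2. *a deadlocked run exists if and only if a stuck execution does, and deadlocked runs avoid $\mathsf{esc}$;*
3. *an infinite run avoiding $\mathsf{esc}$ exists if and only if an infinite execution does.*

*Proof.* Each arc is simulated in a round of length $4K$, measured by a clock $z$. Register $r$ has value $\rho$ when its clock $x_r$ is reset at time $K+\rho$ of the round.

In the first half of a round, each $x_r$ is reset exactly once, in any order. The guard is $z=K$ for $\mathbf 0$, is $x_r=4K$ for a register that keeps its value, and is trivial for a guessed register. In the first round, all registers except $\mathbf 0$ are guessed. After these resets, an edge guarded by $z=2K$ enters the location of the current node.

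From there, each arc becomes one edge. When $x_r=2K$, which happens in the second half of the round, we have $x_{r'}=2K+r-r'$. A test $r-r'\lhd\theta$ with $\theta=d$ or $\theta=p_j+d$ thus becomes
$$x_r=2K\ \wedge\ x_{r'}\lhd\theta+2K.$$
A test $r-r'\lhd-p_j+d$ becomes
$$x_{r'}=2K\ \wedge\ p_j-d+2K\lhd x_r.$$
Both respect the type of $p_j$. A last edge resets $z$ when $z=4K$.

Finally, every location except those of traps receives an unguarded edge to $\mathsf{esc}$, which has an unguarded loop. The location of a trap is entered at $z=2K$, so it is a deadlock exactly when none of its tests holds. ∎

A *term* is an expression $\theta=q_{j_1}+\dots+q_{j_m}+d$, with repetitions allowed. We use three gadgets.

- **Test $r-r'\lhd\theta$.** Guess $r_1,\dots,r_m$. With $r_0=r'$, test $r_k-r_{k-1}\le q_{j_k}$ for each $k$, and then $r-r_m\lhd d$.
- **Updates $r:\le r+\theta$ and $r:\ge r-\theta$.** Guess $r'$ and test $r'-r\le\theta$, resp. $r-r'\le\theta$. Then guess $r$ and test $r=r'$.
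- **Trap for $\theta\le0$** (for $m\ge1$). Guess $r_0,\dots,r_m$ and test $r_0=d$ and $r_m=0$. Then enter a trap whose arcs test $r_k-r_{k-1}<q_{j_k}$, for $1\le k\le m$, and lead to an ordinary node without successor. Using $\le$ in these tests gives a *trap for $\theta<0$*.

Summing the inequalities shows that a test can succeed, or a trap can cause a stuck execution, only if the stated inequality holds. The converses hold when the range is large enough. For a test, guess $r'$ plus the partial sums. For a trap, guess $r_k=d+q_{j_1}+\dots+q_{j_k}-k\theta/m$.

### 4.2. Encoding a counter machine

Fix terms $f$ and $g$, and put $u=f$ and $l=-g$. The gadgets can require a difference of registers to be at most $u$, or at least $l$.

Fix an integer $Q$. Call a valuation *moderate* if $|q_j|\le Q$ for the parameters of $f$ and $g$. Let the integer $R$ bound, in absolute value, every sum of some of the summands of $f$ and $g$ on moderate valuations. We use the range $K=1+3R$.

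Let $\mathcal M$ be a two-counter machine, with counters initially $0$. Add a third counter $c_3$ that is incremented once per instruction. The program $\Pi$ has two registers $c^-,c^+$ for each counter $c$. It first tests that these are $0$ and that $u>0$. It then follows the control of $\mathcal M$ as follows.

| Operation on $c$ | Program |
|---|---|
| increment | $c^-:\le c^-+u$; then $c^+:\ge c^++l$ |
| zero branch | test $c^+<u$ |
| nonzero branch and decrement | test $c^->0$; then $c^-:\le c^--l$; then $c^+:\ge c^+-u$ |

**Lemma 4.2.**

1. *If $u\le l$, every execution of $\Pi$ follows the computation of $\mathcal M$, and $c^-\le cu\le c^+$ holds for each counter after each instruction.*
2. *If $l>0$, every execution of $\Pi$ is finite.*
3. *Let the valuation be moderate. Suppose that $a>0$, $\eta\ge0$ and $n\in\mathbb N$ satisfy*
$$u\ge a-\eta,\qquad l\le a+\eta,\qquad(n+1)\eta<a,\qquad(n+1)a\le1+2R.$$
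*Then some execution follows the first $n$ instructions of $\mathcal M$.*

*Proof.* (1) As $u\le l$, the updates preserve $c^-\le cu\le c^+$. As $u>0$, the test $c^+<u$ implies $c=0$, and the test $c^->0$ implies $c>0$.

(2) Each instruction increases $c_3^+$ by at least $l$, and $c_3^+\le K$.

(3) Perform the updates with equality, using $a-\eta$ in place of $u$ and $a+\eta$ in place of $l$. Then $|c^\pm-ca|\le n\eta$ throughout. If $c=0$, then $c^+\le n\eta<a-\eta\le u$. If $c>0$, then $c^-\ge a-n\eta>0$. Also $|c^\pm|\le(n+1)a\le1+2R$, so all gadgets stay in range. ∎

### 4.3. Choosing the terms

Say that $(f,g)$ is *balanced* on a segment if, for every sufficiently small rational $a>0$, some rational point of the segment satisfies $u=l=a$.

**Lemma 4.3.**

1. *If $D$ is not a chain, some pair of terms is balanced on a segment of $D$.*
2. *If $\overline D$ is not directed, some pair of terms is balanced on a segment of $\overline D$ and satisfies $u\le l$ on all of $D$.*

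*Proof.* In both parts, $m$ is a positive integer that clears denominators.

(1) Take $v,v'\in D$ and indices $i,j$ with $q_i(v)<q_i(v')$ and $q_j(v)>q_j(v')$. Put
$$f=m\,\frac{q_i-q_i(v)}{q_i(v')-q_i(v)},\qquad g=m\,\frac{q_j-q_j(v)}{q_j(v)-q_j(v')}.$$
At the point $v+s(v'-v)$ we have $u=l=ms$.

(2) Regard $\overline D$ as a real polyhedron in the coordinates $q_j$, and let $\Delta=\overline D-\mathbb R_+^M$. This is a full-dimensional rational polyhedron whose facets have nonnegative normals. If each normal had a single nonzero entry, then $\Delta$ would be a product of lines and half-lines, and $\overline D$ would be directed.

So some facet spans a hyperplane $H=\{\sum_j\beta_jq_j=b\}$ with at least two positive coefficients. Let $\beta_i$ be one of them. Then $q_i$ is not constant on this facet. The facet is obtained from $\overline D\cap H$ by decreasing coordinates with $\beta_j=0$. Hence $\overline D\cap H$ has rational points $v,v'$ with $q_i(v)<q_i(v')$. Put
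$$f=m\beta_i\bigl(q_i-q_i(v)\bigr),\qquad g=m\Bigl(\sum_j\beta_jq_j-b\Bigr)-f.$$
Then $f+g\le0$ on $D$. Along the segment from $v$ to $v'$, we have $f+g=0$, and $f$ increases from $0$. ∎

From now on, $Q$ is chosen so that a neighborhood of the segment is moderate.

### 4.4. Reachability and cycle existence

**Theorem 4.4.** *If $\overline D$ is not directed, then EF-, EC-, Büchi- and EG-emptiness over $D$ are undecidable.*

*Proof.* Use the terms of Lemma 4.3(2). On $D$, an execution that passes the initial test has $0<u\le l$. By Lemma 4.2, it follows $\mathcal M$ and is finite.

Conversely, suppose $\mathcal M$ halts after $n$ instructions. Choose a small $a>0$ and $0<\eta<a/(n+1)$. A valuation of $D$ close enough to the point where $u=l=a$ satisfies the hypotheses of Lemma 4.2(3). So the halting node is reachable for some valuation of $D$ if and only if $\mathcal M$ halts. This proves the result for EF.

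Now add a trivial loop on the halting node. An infinite execution exists exactly when that node is reachable. This proves the result for $\mathrm{EG}(L\setminus\{\mathsf{esc}\})$ and, after deleting $\mathsf{esc}$, for EC and Büchi. ∎

**Corollary 4.5.** *For U-PTAs, and for L-PTAs, with two rational parameters, the set of valuations satisfying EF cannot be computed in any representation for which emptiness of the intersection with $p_1+p_2=1$ is decidable.*

*Proof.* For two parameters of the same type, the closed domain $p_1+p_2=1$ is not directed. ∎

### 4.5. Deadlocks and unavoidability

**Theorem 4.6.** *If $D$ is not a chain, then ED- and AF-emptiness over $D$ are undecidable.*

*Proof.* Use the terms of Lemma 4.3(1).

*ED.* Attach a trap for $f+g\le0$ to the halting node of $\Pi$. A stuck execution implies $u\le l$, so $\mathcal M$ halts by Lemma 4.2(1). Conversely, if $\mathcal M$ halts, take a valuation with $u=l=a$ for small $a$. By Lemma 4.2(3) with $\eta=0$, some execution reaches the halting node, and it can then get stuck.

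*AF.* Add a node $\mathsf{bad}$ with a trivial loop. The program starts by choosing one of the following branches, where $j$ ranges over the parameters of $f$ and $g$.

1. Test $q_j>Q$ and go to $\mathsf{bad}$.
2. Enter a trap whose only arc tests $q_j\ge-Q$ and leads to an ordinary node without successor.
3. Run the trap for $f+g<0$.
4. Test $g\ge0$ and go to $\mathsf{bad}$.
5. Run $\Pi$, with an extra arc after each instruction that tests $c_3^-\ge1$ and leads to $\mathsf{bad}$.

The tests in branches 1, 2 and 4 have the form $\mathbf 0-\mathbf 0\lhd\theta$. By Lemma 4.1, $\mathrm{AF}(\{\mathsf{esc}\})$ holds if and only if no execution is stuck or infinite.

Suppose $\mathcal M$ does not halt. Branches 1 to 4 refute AF unless the valuation is moderate and $0<l\le u$. In that case, apply Lemma 4.2(3) with $a=l$, $\eta=0$ and $n=\lceil1/l\rceil$. The execution built in its proof has $c_3^-=nl\ge1$, so it reaches $\mathsf{bad}$. Thus AF fails for every valuation.

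Suppose $\mathcal M$ halts after $n$ instructions. Take a valuation of the segment with $0<u=l<1/(n+1)$. Branches 1 to 4 neither get stuck nor reach $\mathsf{bad}$. In branch 5 we always have $c_3^-\le nu<1$, and all executions are finite. Thus AF holds. ∎

### 4.6. EG-emptiness

Call an interval *proper* if it has more than one point, and recall that $s_i=\sup_Dq_i$.

**Theorem 4.7.** *EG-emptiness over a box $D$ is undecidable in each of the following cases:*

1. *$D$ has at least two proper intervals, and some $s_i$ is finite and not attained;*
2. *$D$ has at least three proper intervals, and some $s_i$ is infinite.*

*Proof.* We use the ED construction of Theorem 4.6 and exclude infinite runs that avoid $\mathsf{esc}$. Then $\mathrm{EG}(L\setminus\{\mathsf{esc}\})$ is equivalent to ED.

(1) Let $c$ be a rational interior value of $q_j$, for a proper interval with $j\ne i$. Take $u=m(q_j-c)$ and $l=m(s_i-q_i)$, where $m$ clears denominators. Every small rational $a>0$ is realized as $u=l=a$ on a bounded part of $D$. Moreover $l>0$ on $D$, so Lemma 4.2(2) applies.

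(2) Apply Lemma 4.3(1) to two proper intervals other than the $i$-th. Add a clock $x$ that is never reset, and add the atom $x\le p_i$ to the edges that end a round. Every valuation now bounds the number of rounds, and the bound can be made arbitrarily large. The trap is unaffected. ∎

## 5. Decidability results for deadlocks and unavoidability

### 5.1. Large valuations and integer valuations

Let $\mathcal A$ be a U-PTA or an L-PTA with $\nu$ parametric atoms. The *threshold* of an atom is the value of its right-hand side. We consider only valuations for which all parametric thresholds are large. Parametric atoms on $x_0$ then have a fixed truth value and can be eliminated. Let $\mathcal A^\circ$ be the TA obtained by erasing the other parametric atoms.

Consider a run of $\mathcal A^\circ$ and a parametric atom on a clock $x$. Suppose that, after some reset of $x$, the atom is tested no later than the next reset. Among these tests, only the last matters in a U-PTA, and only the first in an L-PTA. We say that an *obligation* for the atom *opens* at the reset and *closes* at that test. Openings and closings of each atom alternate. The run is a run of $v(\mathcal A)$ if and only if the duration of each obligation satisfies its atom.

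**Lemma 5.1.** *One can compute $B$ and $m$ with the following property. If all parametric thresholds exceed $B$, then the last state of any finite run is also the last state of a run in which at most $m$ obligations last longer than $B$.*

*Proof.* Call an obligation *long* if it lasts longer than $B$. Take a run to the given state with the fewest long obligations. Subdivide its delays by auxiliary idle steps, so that each delay is at most $1$ and each letter has advance $0$ or $1$.

An *event* is the opening of a given atom, the closing of a given atom, or the last reset of a given clock. Let $E$ be the number of kinds of events. Below we fix numbers $\Lambda$, $B$ and $n$ that depend only on $\mathcal A$, and we put $m=2\nu n^{E+1}$. Suppose the run has more than $m$ long obligations.

*A homogeneous factor.* Some atom has more than $2n^{E+1}$ long obligations. So the run has $n^{E+1}$ consecutive factors, each containing both ends of a long obligation. Split them into $n$ equal groups. If one group misses a kind of event that occurs in another, recurse into that group. After at most $E$ recursions we obtain a factor $\sigma=\sigma_1\cdots\sigma_n$ whose pieces all contain the same kinds of events, and each contain a long obligation.

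As $n\ge2$, no last reset occurs in $\sigma$. Let $S$ be the set of atoms with an event in $\sigma$. By alternation, each piece contains an opening and a closing of each atom of $S$.

*Letters.* Call *pinned* the positions of the first and last occurrence in $\sigma$ of each kind of event. Let $\Gamma$ consist of $\bot$, $\top$, the fractional parts of the pinned dates, and the values of $\varphi$ on clocks at the last position of $\sigma$.

Add to each letter the number of pinned positions up to it. Then deleting a cycle, meaning a factor that leads from one occurrence of a letter to another, never deletes a pinned position.

Also add two bits per atom: whether it has been tested since the last reset of its clock, and whether it will be tested no later than the next reset. These bits determine the openings and closings. They obey recurrences between consecutive letters, one forward and one backward. They therefore stay correct when a factor is replaced by an admissible word with the same first and last letters.

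Let $\Lambda$ bound the number of letters, and put $B=2(\nu+2)(\Lambda+5)^2$.

We shall replace $\sigma$ by a word $\sigma'$ built from consecutive pairs of letters of $\sigma$, with the same first letter, last letter and advance. Realize $\sigma'$ by Lemma 2.1. By the choice of $\Gamma$, its last step has the same date as before, and each clock has either the same value as before or a value above $C$ in both runs. So the rest of the run can be replayed at the same dates in $\mathcal A^\circ$. The final state is unchanged, because every clock reset in $\sigma$ is reset again later.

Pinned dates keep their fractional parts, and obligations with no end in $\sigma$ keep their durations. It remains to satisfy the other obligations while decreasing the number of long ones.

*U-PTAs.* Take $n=\Lambda+2$. Two of $\sigma_1,\dots,\sigma_{n-1}$ end with the same letter. The cycle between them has positive advance and contains a closing of every atom of $S$. Shorten it to a cycle $\gamma$ with the same base letter, the same two properties, and length at most $(\nu+2)\Lambda$. Let $g$ be its advance.

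Cut $\sigma$ at the base point of this cycle. In each half, delete cycles whose advance is a multiple of $g$, until the half has length at most $\Lambda g$. Then insert copies of $\gamma$ at the cut to restore the advance.

An obligation with both ends in $\sigma'$ spans at most $2\Lambda g+2|\gamma|\le B$ steps. It is thus satisfied and is not long. An obligation entering $\sigma'$ closes at a pinned position of $\sigma_1$, whose date has not increased. An obligation leaving $\sigma'$ opens at a pinned position of $\sigma_n$, whose date has not decreased. We obtain a run of $v(\mathcal A)$ with fewer long obligations, a contradiction.

*L-PTAs.* Here all obligations are long. Put $g=\Lambda!$. Call a position *elastic* if its letter lies on an event-free cycle of advance $g$ built from consecutive pairs of letters of $\sigma$.

Every time interval of length $B$ within $\sigma$ has an elastic position in its interior. Indeed, each atom has at most two events in it, so it has an event-free subinterval of length at least $\Lambda+5$. That subinterval contains two equal letters of advance $1$. From the cycle between them, extract a simple cycle of positive advance. This advance is at most $\Lambda$, so it divides $g$.

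Delete cycles between equal elastic letters whose advance is a multiple of $g$, until at most $\Lambda g$ elastic positions remain. The advance is then at most $(\Lambda g+1)(B+2)$. Let $P>B$ be the largest threshold in $S$. At each remaining elastic position, insert $\lceil(P+2)/g\rceil$ copies of its event-free cycle. The advance is now at most $cP$, where $c$ depends only on $\Lambda$.

Any two consecutive pieces of $\sigma$ contain a whole obligation of threshold $P$. So the advance of $\sigma$ is at least $\lfloor n/2\rfloor P-1$. Take $n>\nu\Lambda g$ with $\lfloor n/2\rfloor\ge c+1$. The missing advance is then a nonnegative multiple of $g$, and we insert it at any elastic position.

An obligation of an atom of $S$ that contains one of these elastic positions lasts longer than $P$, so it is satisfied. One that contains none and has an end in $\sigma'$ meets $\sigma'$ in an untouched factor of $\sigma$. It cannot have both ends there, since it would have been long. So it enters or leaves $\sigma'$, its end in $\sigma'$ is pinned, and its duration is unchanged.

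Finally, at most $\nu\Lambda g<n$ obligations have both ends in $\sigma'$, whereas at least $n$ had both ends in $\sigma$. This is again a contradiction. ∎

**Proposition 5.2.** *For a U-PTA or an L-PTA, one can compute $B_0$ and formulas of mixed linear arithmetic that define $\mathrm{EF}(T)$, $\mathrm{ED}(T)$ and $\mathrm{EC}(T)$ on the valuations whose values are all at least $B_0$.*

*Proof.* Choose $B_0$ so that all parametric thresholds exceed $B$. Build a TA that simulates $\mathcal A^\circ$ and guesses the openings and closings, which its finite control verifies. It selects at most $m$ obligations. For each of them it remembers the atom and resets two fresh clocks, one at each end. For a U-PTA it checks, with one more clock per atom, that the other obligations last at most $B$. For an L-PTA it allows no other obligations.

The durations of the selected obligations are differences of final clock values. By Lemma 5.1 and (F2), the relation "$v(\mathcal A)$ has a run ending in the state $(\ell,w)$" is therefore definable. The condition $z=0$ selects the states that directly follow an edge. This gives EF. Applying it to the automaton restricted to $T$, and adding the first-order condition that no step of $v(\mathcal A)$ is possible, gives $\mathrm{ED}(T)$.

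We claim that $\mathrm{EC}(T)$ is constant on large valuations. For a U-PTA, decide by Theorem 3.1 whether it holds somewhere. If it does, increase $B_0$ until it holds at $(B_0,\dots,B_0)$, and use monotonicity.

For an L-PTA we pump, in the manner of [BLT09]. The argument that locates elastic positions also applies to an infinite run, with $\Gamma=\{\bot,\top\}$ and with last resets ignored. So every obligation contains an elastic position. Inserting enough event-free cycles at these positions yields an infinite run for any other valuation. It thus suffices to test $(B_0,\dots,B_0)$. ∎

*Proof of Theorem 1.2.* We use induction on $M$, the case $M=0$ being (F1). The set $\mathbb N^M$ is the union of the valuations covered by Proposition 5.2 and of finitely many slices $p_j=k$ with $k<B_0$. Each slice is an instance with fewer parameters. EG and AF are Boolean combinations of EC and ED, and (F2) gives Presburger formulas. ∎

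### 5.2. Chains

Let $D$ be a chain with more than one point. It has dimension one, since a plane through the origin contains an open set of directions with coordinates of both signs. So $D$ is parametrized by one variable $y$ in an interval $I$, and each $q_j$ is a nondecreasing affine function of $y$. After rescaling, every atom reads $\pm x\lhd d+\alpha y$ with $d\in\mathbb Z$ and $\alpha\in\mathbb N$.

Eliminating the delay shows that an edge can eventually be fired from a state if and only if a conjunction of constraints $x-x'\lhd d+\alpha y$ holds, with $\alpha\ge0$ and $x,x'\in X\cup\{x_0\}$. Deadlock in a location is thus a finite disjunction of *blocking conditions*, each a conjunction of such constraints with $\alpha\le0$. Let $k\ge1$ bound both the number of constraints and the sum of the $|\alpha|$ in any blocking condition.

A finite path in $T$ from the initial location, together with a blocking condition of its last location, gives a *system* of constraints $t_j-t_i\lhd d+\alpha y$ on the dates, including $t_i\le t_{i+1}$. The property $\mathrm{ED}(T)$ holds at $y$ if and only if some such system is feasible.

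Call $\alpha$ the *slope* of the corresponding arc. Every simple cycle has total slope at least $-k$. By (F4), the values of $y$ for which a system is feasible form an interval that is empty, or unbounded above, or has its upper end in $\frac1{k!}\mathbb Z$. Rescale $y$ and time so that these upper ends and the finite ends of $I$ are integers. This does not change the slopes.

It follows that **$\mathrm{ED}(T)$ is upward closed within each cell** $(c,c+1)\subseteq I$, $c\in\mathbb Z$. By monotonicity, so is $\mathrm{EC}(T)$.

**Lemma 5.3.** *For each of $\mathrm{ED}(T)$ and $\mathrm{EC}(T)$, one can decide whether it holds somewhere in a given cell, and whether it holds everywhere in it.*

*Proof.* Let the integer $C$ bound all $|d+\alpha y|$ on the closed cell. A delay above $C+2$ can be reduced by an integer to a value in $(C+1,C+2]$ without affecting any constraint. So we may assume that the integer parts $0=n_0\le n_1\le\cdots$ of the dates increase by at most $C+3$ per step.

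Encode the path, these increments and the blocking condition as a finite word. Each position carries a bounded number of arcs. Their endpoints are MSO-definable, and so are the differences $n_j-n_i$ truncated at any fixed bound. Hence MSO can quantify over simple cycles. It can also express the sign of their slope, because the negative slopes sum to at least $-k$.

*Somewhere.* For EC this is Theorem 3.1.

A system is feasible somewhere in the cell if and only if it is feasible at $c+1-\varepsilon$ for all small $\varepsilon>0$. By (F4), this means that every simple cycle has nonnegative weight at $c+1$, and that each one of weight zero has either negative slope, or zero slope and no strict arc.

Equivalently, the non-strict system at $c+1$ has an integer solution $(n_i)$, and the slope condition holds for every simple cycle whose arcs are all tight for that solution. This is an MSO property of the word, so its satisfiability is decidable.

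*Everywhere, for ED.* We must decide whether some system is feasible at $y=c+\varepsilon$ for arbitrarily small $\varepsilon>0$. Let $\alpha^*\ge k$ bound the absolute values of all slopes, and assume $\varepsilon<1/\alpha^*$.

Write $t_i=n_i+\varphi_i$. Each constraint becomes $\varphi_j-\varphi_i\lhd h+\alpha\varepsilon$ for an integer $h$, its *level*. Express that the $\varphi_i$ lie in $[\varphi_0,\varphi_0+1)$ by a new vertex $\top$ and the constraints
$$\varphi_0-\varphi_i\le0,\qquad\varphi_i-\varphi_\top<0,\qquad\varphi_\top-\varphi_0\le1.\tag{2}$$
These provide a walk of level $1$ between any two vertices, all of whose arcs have slope $0$.

Discard the words having an arc of level at most $-2$, which are infeasible. Among the original arcs, drop those of level at least $2$, and those of level $1$ and nonnegative slope, since (2) implies them. All levels are now in $\{-1,0,1\}$, and at most $k+1$ arcs have level $1$. So MSO can also express the sign of the level of a simple cycle.

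A simple cycle of positive level has weight at least $1-k\varepsilon>0$. For a simple cycle of level $0$, the condition of (F4) does not depend on $\varepsilon$, and we discard the words that violate it. The remaining words form a regular language $W$.

For $w\in W$, let $F(w)$ be the least number of arcs of positive slope on a simple cycle of negative level, with $F(w)=\infty$ if there is no such cycle. We claim that
$$F(w)\ge\frac{2(k+3)}{\varepsilon}\ \Longrightarrow\ w\text{ is feasible at }c+\varepsilon\ \Longrightarrow\ F(w)\ge\frac1{\alpha^*\varepsilon}.\tag{3}$$

The second implication is immediate from (F4). For the first, take a simple cycle of level $-j<0$. Removing its arcs of level $1$ leaves at most $k+1$ paths. From these we can cut at least $(j-k-1)/2$ arc-disjoint subpaths of level $-2$. Closing one of them through (2) gives a closed walk of negative level, which contains a simple cycle of negative level. So each subpath has at least $F(w)$ arcs of positive slope. The whole cycle therefore has at least
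$$F(w)\max\Bigl(1,\frac{j-k-1}2\Bigr)\ge\frac{F(w)\,j}{k+3}$$
such arcs. Its weight is at least $-j+2j-k\varepsilon>0$, which proves (3).

By (3), $\mathrm{ED}(T)$ holds everywhere in the cell if and only if $\sup_WF=\infty$. Using (F3), build an automaton that reads a word of $W$, guesses a simple cycle of negative level, and pays for its arcs of positive slope. The supremum is infinite if and only if this automaton rejects some word of $W$ or has unbounded least cost. Both conditions are decidable.

*Everywhere, for EC.* Use the empty blocking condition. By (F1), $\mathrm{EC}(T)$ holds at a rational $y$ if and only if arbitrarily long words are feasible. By (3), it holds everywhere in the cell if and only if $\min(F(w),|w|)$ is unbounded on $W$. This is again decidable by (F3). ∎

**Theorem 5.4.** *If $D$ is a chain, then ED-, EG- and AF-emptiness over $D$ are decidable.*

*Proof.* A single valuation is handled by (F1), so assume $D$ has more than one point.

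If $I$ is unbounded above, then all lower-bound parameters are constant on $D$, because they are nonnegative. The automaton is then a U-PTA in $y$. Likewise, if $I$ is unbounded below, it is an L-PTA in $-y$. So $I$ splits into finitely many integers, finitely many cells, and possibly a half-line covered by Proposition 5.2.

The integers are handled by (F1), and the half-line by (F2). On a cell, EC and ED are upward closed. Hence EG holds somewhere, resp. everywhere, if and only if one of them does, and Lemma 5.3 applies. Finally, $\mathrm{AF}(T)$ holds somewhere if and only if $\mathrm{EG}(L\setminus T)$ does not hold everywhere. ∎

### 5.3. Domains with a greatest element

The following argument is the one given for closed bounded boxes in [ALR22, Section 5.4].

**Proposition 5.5.** *If $D$ has a greatest element $v^*$, then EG-emptiness over $D$ is decidable.*

*Proof.* If $v^*(\mathcal A)$ has an infinite run in $T$, we are done. Otherwise (F1) bounds the length of its runs in $T$. By monotonicity, the same bound holds throughout $D$. The existence of a valuation with a deadlocked run in $T$ of bounded length is a sentence of linear arithmetic. ∎

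*Proof of Theorem 1.1.* Item 1 follows from Theorems 3.1 and 4.4, and item 2 from Theorems 4.6 and 5.4. In item 3, decidability follows from Theorem 5.4 and Proposition 5.5. A bounded box that is not a chain and has no greatest element has two proper intervals and an unattained finite $s_i$, so Theorem 4.7(1) applies. ∎

## 6. Summary

The table specializes the results to the usual classes. It marks decidable emptiness problems by √ and undecidable ones by ×. Entries without a citation are proved above. The first three rows hold for every choice of parameter types, and all intervals are assumed proper.

| Class | EC | ED | AF | EG |
|---|---|---|---|---|
| One parameter, any interval | √ | √ | √ | √ |
| Closed bounded box, $M\ge2$ | √ [ALR22] | ×† | ×† | √ [ALR22] |
| Bounded box without greatest element, $M\ge2$ | √ | ×† | ×† | ×† |
| L-PTAs over $\mathbb Q_+^M$, $M\ge2$ | √ [ALR22] | × | × | √ |
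| U-PTAs over $\mathbb Q_+^M$, $M\ge2$ | √ [ALR22] | × | × | × for $M\ge3$ |
| L-PTAs and U-PTAs over $\mathbb N^M$ | √ [BLT09] | √ | √ | √ |

† Shown in [ALR22] for particular boxes with parameters of both types, using four parameters in the case of EG.

## 7. Conclusion

For L/U-PTAs over a polyhedral domain, the decidability of reachability, cycle existence, deadlock existence and unavoidability is determined by how the domain and its closure are ordered. Mixing lower-bound and upper-bound parameters is not needed for undecidability: a trade-off between two rational parameters of the same type suffices. Over the integers, parameters of a single type give decidability and exact synthesis.

**Future work.** Three questions are not answered here.

1. EG-emptiness is not classified for all domains. Among boxes, the only remaining case has exactly two proper intervals, some $s_j$ infinite, and every finite $s_j$ attained.
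2. We give no complexity bounds for the procedures of Section 5.
3. For each domain, our reductions use a fixed number of clocks, but more than those of [ALR22]. We have not determined the least number needed.
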